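\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Irrational circle factors via four Jordan curves]
{Irrational circle factors in Dehn twist classes via four Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corrêa and Kocsard proved that a torus homeomorphism homotopic to a Dehn twist,
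with bounded vertical deviations from an irrational speed, is semi-conjugate to
the corresponding circle rotation. We give a short and self-contained proof. If
the natural candidate for the semi-conjugacy were discontinuous, an arbitrarily
large winding number, produced by a commutator, would be the sum of the winding
numbers of four Jordan curves. No circloids, continuum theory or growth
estimates are needed. The method also gives short proofs of their theorems on
the uniqueness of the factor and on the wandering set.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

By a theorem of Poincaré, an orientation-preserving homeomorphism of
$\T=\R/\Z$ with irrational rotation number $\varrho$ is semi-conjugate to the
rotation $R_\varrho$. On the two-torus, the role of the rotation number is
played by the rotation set of Misiurewicz and Ziemian~\cite{MZ} in the homotopy
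class of the identity, and by the vertical rotation interval of
Doeff~\cite{Doeff} and Addas-Zanata~\cite{AZ} in the class of a \emph{Dehn
twist} $(x,y)\mapsto(x+ky,y)$, $k\in\Z\setminus\{0\}$. This note concerns the
analogue of Poincaré's theorem in the latter classes.

Let $f\colon\T^2\to\T^2$ be a homeomorphism homotopic to a Dehn twist, and
write $y(z)$ for the second coordinate of a point $z$. A lift
$\tilde f\colon\R^2\to\R^2$ has \emph{$\varrho$-bounded vertical deviations}
if, for some constant $C$,
\begin{equation}\label{eq:bvd}
 |y(\tilde f^{\,n}(z))-y(z)-n\varrho|\le C
 \qquad\text{for all } z\in\R^2,\ n\in\Z.
\end{equation}
A pair $(h,\varrho)$ is an \emph{irrational circle factor} of $f$ if
$\varrho\notin\Q$, the map $h\colon\T^2\to\T$ is continuous and onto, and
$h\circ f=R_\varrho\circ h$.

Bounded deviations are easily seen to be necessary for such a factor to exist.
The first sufficiency results were for conservative maps: Jäger~\cite{Jager}
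treated totally irrational pseudo-rotations, and Jäger and Tal~\cite{JT}
treated maps that are not eventually annular. Kocsard~\cite{Kocsard} weakened
conservativity to a smallness condition on wandering domains, and showed by
examples that some such condition is needed in the class of the identity.
Passeggi and Sambarino~\cite{PS} worked in that class without recurrence, using
instead the presence of two different rotation vectors. By adapting their
method, Corrêa and Kocsard~\cite{CK} proved that no extra hypothesis is needed
in Dehn twist classes. Theirs is the only earlier proof of this fact that we
know.

\subsection{Statements of the main results}

All the statements in this subsection are due to Corrêa and Kocsard~\cite{CK}.
Our contribution lies in the proofs, and chiefly in that of the first.

\begin{maintheorem}\label{thm:A}
Suppose that a homeomorphism $f$ of $\T^2$ is homotopic to a Dehn twist and has
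a lift $\tilde f$ satisfying \eqref{eq:bvd} with $\varrho$ irrational. Then $f$
has an irrational circle factor $(h,\varrho)$.
\end{maintheorem}

\begin{coro}
In a Dehn twist class, the homeomorphisms with an irrational circle factor are
exactly those whose lifts satisfy \eqref{eq:bvd} for some irrational $\varrho$.
\end{coro}

The same tools yield the other two theorems of~\cite{CK}. We write
$\mathcal W(f)$ for the wandering set and $\Omega(f)$ for its complement; the
terminology is recalled in Section~\ref{sec:C}.

\begin{maintheorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, if $(h_1,\varrho)$ and $(h_2,\varrho)$
are irrational circle factors of $f$, then $h_1-h_2$ is constant.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
In the situation of Theorem~\ref{thm:A}, every irrational circle factor
$(h,\varrho)$ satisfies
\[
 \mathcal W(f)=\bigsqcup_{\theta\in\T}\operatorname{int}h^{-1}(\theta).
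\]
Thus $h$ is locally constant on $\mathcal W(f)$. Each component of
$\mathcal W(f)$ lies in one fiber, is wandering, and is inessential or annular.
The set $\Omega(f)$ is essential.
\end{maintheorem}

\subsection{Strategy of the proofs}

The proof of Theorem~\ref{thm:A} in~\cite{CK} shows that Jäger's circloids are
pairwise disjoint. It rests on an analysis, adapted from~\cite{PS}, of long
continua trapped between two intersecting circloids and of their Hausdorff
limits, together with an estimate of the shear along long orbits.

We work only with connected open sets and finitely many arcs. On the annulus,
the lift of $f$ and the vertical deck transformation generate an action of
$\Z+\varrho\Z$. Their lifts to the plane do not commute, and two small elements
of $\Z+\varrho\Z$ can have as commutator a horizontal translation by an
arbitrarily large integer $N$. We consider an equivariant family of lower
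regions $U_t$ and upper regions $V_t$. If $U_r$ and $V_s$ touched for some
$r<s$, we could trace the commutator twice, once below and once above the
contact point and its images. A suitable point has winding number $0$ for the
first loop and $N$ for the second. But the two loops differ by four Jordan
curves, so $|N|\le4$.

Several ingredients come from earlier work. The regions $U_t,V_t$ and the
formula for the factor are a stripped-down form of Jäger's
construction~\cite{Jager}. Arguing from a contact point, with near returns that
shift the levels only slightly, follows~\cite{PS,CK}. The non-commutation of
the lifts is well known; the resulting Heisenberg group actions were studied by
Parkhe~\cite{Parkhe}. Bounding a commutator by a bounded contribution from each
of its sides is the idea behind the Milnor--Wood
inequality~\cite{Milnor,Wood}; see also Calegari~\cite{Calegari} on Euler
classes of planar actions. What is new, to our knowledge, is the four-curve
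argument of Section~\ref{sec:A}.

For Theorem~\ref{thm:B} we examine, as in~\cite{CK}, the sublevel and
superlevel sets of the difference of two factors; a commutator loop then
finishes the proof. For Theorem~\ref{thm:C}, instead of perturbing $f$, we
attach a disc to one of the regions $U_t$, run the construction again, and
apply uniqueness.

\subsection{Organization of the paper}

Sections~\ref{sec:pre} and~\ref{sec:A} contain the whole proof of
Theorem~\ref{thm:A}. The Corollary and Theorem~\ref{thm:B} are proved in
Section~\ref{sec:B}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}. No result
from the papers cited above is used.

\section{Preliminaries and notations}\label{sec:pre}

Unless otherwise stated, $f$, $\tilde f$ and $\varrho$ are as in
Theorem~\ref{thm:A}, and $k\ne0$ is the twist coefficient.

\subsection{Winding numbers}

We identify the annulus $\A=\T\times\R$ with $\mathbb C\setminus\{0\}$ by
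$(x,y)\mapsto e^{y+2\pi ix}$, so that its lower end is $0$ and its upper end is
$\infty$. The words ``above'' and ``below'' refer to the coordinate $y$.

Concatenation and reversal of paths are written additively. The winding number
of a loop $\gamma$ about a point $z\notin\gamma$ is denoted by
$\ind(\gamma,z)$. It is the sum of the variations of
$\frac1{2\pi}\arg(\,\cdot-z)$ along the paths that make up $\gamma$. As a
function of $z$, it is constant on each component of
$\mathbb C\setminus\gamma$ and vanishes on the unbounded one. We also use the
classical fact that $|\ind(\gamma,z)|\le1$ when $\gamma$ is a Jordan curve.

\subsection{The action on the annulus}

Let $\Lambda=\Z+\varrho\Z$, a dense subgroup of $\R$, and let $T_v$ be the
translation of $\R^2$ by $v$. The homotopy class of $f$ gives
$\tilde f\,T_{(\ell,m)}=T_{(\ell+km,m)}\tilde f$ for $\ell,m\in\Z$. Hence, for
$\lambda=m+n\varrho\in\Lambda$, the map
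\[
 \tilde g_\lambda:=T_{(0,m)}\tilde f^{\,n}
\]
commutes with $T_{(1,0)}$ and induces a homeomorphism $g_\lambda$ of $\A$. If
$\mu=m'+n'\varrho$, then
$\tilde g_\lambda\tilde g_\mu=T_{(knm',0)}\tilde g_{\lambda+\mu}$. So
$g_\lambda g_\mu=g_{\lambda+\mu}$ on the annulus, while in the plane
\begin{equation}\label{eq:comm}
 \tilde g_\lambda\tilde g_\mu
 =T_{(N(\lambda,\mu),0)}\,\tilde g_\mu\tilde g_\lambda,
 \qquad N(\lambda,\mu):=k(nm'-n'm)=k(n\mu-n'\lambda).
\end{equation}
Condition \eqref{eq:bvd} becomes
\begin{equation}\label{eq:dev}
 |y(g_\lambda z)-y(z)-\lambda|\le C
 \qquad\text{for all } z\in\A,\ \lambda\in\Lambda.
\end{equation}
In particular, for $\lambda\neq0$ every orbit of $g_\lambda$ is unbounded above
and below, so $g_\lambda$ has no fixed point.

\begin{lemma}\label{lem:large}
Let $\Lambda'\subset\Lambda$ be dense in $\R$ and let $\varepsilon>0$. There
are $\lambda,\mu\in\Lambda'\cap(0,\varepsilon)$ with $|N(\lambda,\mu)|>4$.
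\end{lemma}

\begin{proof}
Fix $\lambda=m+n\varrho\in\Lambda'\cap(0,\varepsilon)$. As $\mu=m'+n'\varrho$
ranges over the infinite bounded set $\Lambda'\cap(0,\varepsilon)$, the integer
$n'$ is unbounded. Hence so is $k(n\mu-n'\lambda)$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $\gamma$ and $\gamma'$ be paths in $\A$ from a point $p$ to $g_\lambda p$
and to $g_\mu p$, respectively. Then the loop
\[
 [\gamma,\gamma']:=\gamma+g_\lambda\gamma'-g_\mu\gamma-\gamma'
\]
has winding number $N(\lambda,\mu)$ about $0$.
\end{lemma}

\begin{proof}
Lift $\gamma$ and $\gamma'$ to $\R^2$, starting at the same point $\tilde p$.
The lifts end at $G\tilde p$ and $G'\tilde p$, where $G$ and $G'$ are
$\tilde g_\lambda$ and $\tilde g_\mu$ composed with suitable powers of
$T_{(1,0)}$. Since $T_{(1,0)}$ commutes with both maps, \eqref{eq:comm} also
holds for $G,G'$. The lifts from $\tilde p$ of $\gamma+g_\lambda\gamma'$ and of
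$\gamma'+g_\mu\gamma$ end at $GG'\tilde p$ and $G'G\tilde p$, and the
difference of these points is $(N(\lambda,\mu),0)$.
\end{proof}

\subsection{The ordered family of regions}

A \emph{lower domain} is a connected open set $E\subset\A$ such that
$\{y<-M\}\subset E\subset\{y<M\}$ for some $M\ge0$. Fix one and put $K=C+M$.
(For Theorem~\ref{thm:A} the choice $E=\{y<0\}$ is enough.) For $t\in\R$,
define
\[
 U_t:=\bigcup_{\lambda\in\Lambda,\ \lambda<t}g_\lambda E .
\]
By \eqref{eq:dev},
$\{y<\lambda-K\}\subset g_\lambda E\subset\{y<\lambda+K\}$. So $U_t$ is open
and connected, and $\{y<t-K\}\subset U_t\subset\{y<t+K\}$. Let $V_t$ be the
unique component of $\A\setminus\overline{U_t}$ that is unbounded above. Then
$U_t$ and $V_t$ are disjoint open sets, so each misses the closure of the
other, and
\begin{equation}\label{eq:loc}
 \{y>t+K\}\subset V_t\subset\{y>t-K\}.
\end{equation}
By construction $U_t$ increases with $t$, $V_t$ decreases with $t$, and
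\begin{equation}\label{eq:equiv}
 g_\lambda U_t=U_{t+\lambda},\qquad g_\lambda V_t=V_{t+\lambda}.
\end{equation}

\begin{lemma}\label{lem:overlap}
If $t<s$, then $V_t\cap U_s\ne\emptyset$.
\end{lemma}

\begin{proof}
Otherwise the connected open set $V_t$ misses $\overline{U_s}$, so
$V_t\subset V_s$. Take $\lambda\in\Lambda\cap(0,s-t)$. Then
$V_t\subset V_{t+\lambda}=g_\lambda V_t$, and by iteration
$V_t\subset V_{t+j\lambda}$ for all $j\ge1$. This contradicts \eqref{eq:loc}.
\end{proof}

Call a function $H\colon\A\to\R$ \emph{equivariant} if
$H\circ g_\lambda=H+\lambda$ for all $\lambda\in\Lambda$.

\begin{proposition}\label{prop:factor}
Suppose that $\overline{U_r}\cap\overline{V_s}=\emptyset$ whenever $r<s$. Then
\[
 H(z):=\sup\{t\in\R: z\in V_t\}
\]
is continuous and equivariant, and it induces an irrational circle factor
$(h,\varrho)$ of $f$.
\end{proposition}

\begin{proof}
We have $|H-y|\le K$ by \eqref{eq:loc}, and $H$ is equivariant by
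\eqref{eq:equiv}. For $r<s$, the connected set $\overline{V_s}$ misses
$\overline{U_r}$, so $\overline{V_s}\subset V_r$. As in Urysohn's lemma, it
follows that
\[
 \{H>t\}=\bigcup_{s>t}V_s
 \qquad\text{and}\qquad
 \{H<t\}=\bigcup_{s<t}\bigl(\A\setminus\overline{V_s}\bigr).
\]
These sets are open, so $H$ is continuous. It is onto because $|H-y|\le K$.
Finally, $g_1$ generates the deck group of $\A\to\T^2$ and $g_\varrho$ is a
lift of $f$. So $H$ descends to a continuous surjection $h\colon\T^2\to\T$ with
$h\circ f=R_\varrho\circ h$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

It remains to verify the hypothesis of Proposition~\ref{prop:factor}.

\begin{theorem}\label{thm:disjoint}
If $r<s$, then $\overline{U_r}\cap\overline{V_s}=\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $p\in\overline{U_r}\cap\overline{V_s}$. Put $\varepsilon=(s-r)/3$
and $t=r+2\varepsilon<s$. By Lemma~\ref{lem:large}, choose
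$\lambda,\mu\in\Lambda\cap(0,\varepsilon)$ such that $N:=N(\lambda,\mu)$
satisfies $|N|>4$. By \eqref{eq:equiv} and monotonicity, the four points
$p$, $g_\lambda p$, $g_\mu p$, $g_{\lambda+\mu}p$ lie in
$\overline{U_t}\cap\overline{V_s}$.

\smallskip
\emph{Step 1: two rays and a disc.} By Lemma~\ref{lem:overlap} there is a point
$z\in V_t\cap U_s$. Join it to the upper end by a ray $\sigma^+\subset V_t$,
and to the lower end by a ray $\sigma^-\subset U_s$. We take each ray to be a
compact path followed by a vertical half-line, so it is closed in $\A$. Since
$\sigma^+$ misses $\overline{U_t}$ and $\sigma^-$ misses $\overline{V_s}$,
neither ray contains any of the four points. Hence, for a small enough closed
round disc $B\subset\A$ centered at $p$, the set
\[
 B^*:=B\cup g_\lambda B\cup g_\mu B\cup g_{\lambda+\mu}B
\]
misses both rays. As $g_\lambda$ and $g_\mu$ do not fix $p$, we may also assume
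that $B$ is disjoint from $g_\lambda B$ and from $g_\mu B$.

\smallskip
\emph{Step 2: two Jordan curves.} Let $\nu\in\{\lambda,\mu\}$. The connected
open sets $U_{r+\varepsilon}$ and $V_s$ are disjoint, and both have $p$ and
$g_\nu p$ in their closures. So each of them contains a simple arc from $B$ to
$g_\nu B$. Passing to subarcs, we may assume that these two disjoint arcs meet
$B\cup g_\nu B$ only at their endpoints. Extend each of them to $p$ by a radius
of $B$, and to $g_\nu p$ by the $g_\nu$-image of a radius of $B$. We obtain
simple arcs
\[
 \alpha_\nu\subset U_{r+\varepsilon}\cup B\cup g_\nu B,
 \qquad
 \beta_\nu\subset V_s\cup B\cup g_\nu B
\]
from $p$ to $g_\nu p$ which have only their endpoints in common. Thus
$J_\nu:=\beta_\nu-\alpha_\nu$ is a Jordan curve.

\smallskip
\emph{Step 3: winding about $z$.} Form the loops
$\alpha=[\alpha_\lambda,\alpha_\mu]$ and $\beta=[\beta_\lambda,\beta_\mu]$ of
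Lemma~\ref{lem:loop}. Since $0<\lambda,\mu<\varepsilon$, \eqref{eq:equiv} gives
\[
 \alpha\subset U_t\cup B^*,\qquad \beta\subset V_s\cup B^*.
\]
So $\alpha$ misses $\sigma^+$, which joins $z$ to $\infty$, and $\beta$ misses
$\sigma^-$, which joins $z$ to $0$. Therefore
\[
 \ind(\alpha,z)=0,\qquad \ind(\beta,z)=\ind(\beta,0)=N.
\]
Subtracting, and pairing each side of $\beta$ with the corresponding side of
$\alpha$, we get
\[
 N=\ind(J_\lambda,z)+\ind(g_\lambda J_\mu,z)
   -\ind(g_\mu J_\lambda,z)-\ind(J_\mu,z).
\]
The four curves on the right are Jordan curves, and they avoid $z$ because they
lie in $\alpha\cup\beta$. Hence $|N|\le4$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We begin with a standard computation (compare \cite[Lemma~3.1]{JT}). Together
with Theorem~\ref{thm:A}, its first assertion proves the Corollary.

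\begin{lemma}\label{lem:lift}
Let $f$ be any homeomorphism homotopic to a Dehn twist, $\tilde f$ a lift, and
$(h,\omega)$ an irrational circle factor. Then \eqref{eq:bvd} holds for a
unique $\varrho$, which is irrational. If $\omega=\varrho$, then $h$ lifts to a
continuous equivariant function on $\A$.
\end{lemma}

\begin{proof}
A lift $\tilde h\colon\R^2\to\R$ satisfies
$\tilde h\circ T_{(\ell,m)}=\tilde h+a\ell+bm$ and
$\tilde h\circ\tilde f=\tilde h+\omega+j$ for some integers $a,b,j$. Applying
$\tilde h$ to $\tilde f\,T_{(0,1)}=T_{(k,1)}\tilde f$ gives $ak=0$, so $a=0$.
Thus $\tilde h$ descends to $\A$, and $\tilde h-by$ is $\Z^2$-periodic, hence
bounded. Consequently
$b\bigl(y(\tilde f^{\,n}z)-y(z)\bigr)-n(\omega+j)$ is bounded uniformly in $z$
and $n$. This forces $b\ne0$, and \eqref{eq:bvd} holds exactly for
$\varrho=(\omega+j)/b$. If $\omega=\varrho$, irrationality gives $b=1$ and
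$j=0$, which is equivariance.
\end{proof}

Theorem~\ref{thm:B} is now reduced to the following statement.

\begin{proposition}\label{prop:unique}
Two continuous equivariant functions on $\A$ differ by a constant.
\end{proposition}

\begin{proof}
Their difference $\varphi$ is invariant under every $g_\lambda$. Suppose that
$\varphi(z')<c<\varphi(z)$ for some $z,z'\in\A$ and $c\in\R$. Take distinct
$\lambda_j\in\Lambda$ tending to $0$. By \eqref{eq:dev}, after passing to a
subsequence, $g_{\lambda_j}z$ converges to a point $p$, and
$\varphi(p)=\varphi(z)$. Let $W$ be the component of the open set
$\{\varphi>c\}$ containing $p$. The maps $g_\lambda$ permute the components of
this set, and $g_{\lambda_j}z\in W$ for large $j$. So the group
$\Lambda'=\{\lambda\in\Lambda:g_\lambda W=W\}$ contains $\lambda_i-\lambda_j$
for all large $i,j$, and is therefore dense in $\R$.

By \eqref{eq:dev}, $W$ is unbounded above and below. By Lemma~\ref{lem:large},
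and Lemma~\ref{lem:loop} applied to paths in $W$, it contains a loop $\gamma$
with $\ind(\gamma,0)\neq0$. The same argument gives a component $W'$ of
$\{\varphi<c\}$ that is unbounded above and below. Since $W'$ misses $\gamma$,
the function $\ind(\gamma,\cdot)$ is constant on $W'$. But this function is
nonzero near $0$ and zero near $\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

An open subset of $\T^2$ is \emph{wandering} if its iterates are pairwise
disjoint, and $\mathcal W(f)$ is the union of all such sets. An open set is
\emph{inessential}, respectively \emph{annular}, if its loops generate a
subgroup of rank $0$, respectively $1$, in $H_1(\T^2,\Z)$. A closed set is
\emph{essential} if it has no inessential open neighborhood.

For any lower domain, the function $H$ of Proposition~\ref{prop:factor}
satisfies $\{H>t\}\subset V_t\subset\{H\ge t\}$. Hence $H\le t$ on
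$\overline{U_t}$, and $\partial V_t\subset\overline{U_t}\cap\{H=t\}$. A
connected set meeting both $V_t$ and its complement meets $\partial V_t$. So,
for connected $D\subset\A$,
\begin{equation}\label{eq:cross}
 \inf_D H<t<\sup_D H
 \quad\Longrightarrow\quad
 D\cap\overline{U_t}\cap\{H=t\}\ne\emptyset.
\end{equation}
From now on, $U_t$ and $H$ are those obtained from $E=\{y<0\}$.

\begin{proposition}\label{prop:return}
Let $D\subset\A$ be open, connected and relatively compact. If $H$ is not
constant on $D$, then $D\cap g_\lambda D\neq\emptyset$ for some
$\lambda\in\Lambda\setminus\{0\}$.
\end{proposition}

\begin{proof}
Choose $r$ with $\inf_DH<r<\sup_DH$. By \eqref{eq:cross} the open set $D$ meets
$U_r$, so $E'=U_r\cup D$ is a lower domain. Let $U'_t$ and $H'$ be obtained
from $E'$. Then
\begin{equation}\label{eq:newfamily}
 U'_t\subset U_{r+t}\cup\bigcup_{\lambda<t}g_\lambda D,
\end{equation}
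and $H'=H-c$ for a constant $c$, by Proposition~\ref{prop:unique}. Since
$D\subset U'_s$ for every $s>0$, we have $H'\le0$ on $D$. So $t:=r-c$ satisfies
$\inf_DH'<t<\sup_DH'\le0$.

By \eqref{eq:cross} there is $q\in D\cap\overline{U'_t}$ with $H'(q)=t$. Then
$H(q)=r>r+t$, so $q\notin\overline{U_{r+t}}$. By \eqref{eq:newfamily}, the
neighborhood $D$ of $q$ meets $g_\lambda D$ for some $\lambda<t<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B} we may assume that $h$ is induced by $H$. A point of
$\mathcal W(f)$ lies in a small round wandering disc; let $D\subset\A$ be a
lift of this disc. If $D$ meets $g_{m+n\varrho}D$, then $n=0$ because the disc
is wandering, and then $m=0$ because it is small. By
Proposition~\ref{prop:return}, $h$ is constant on the disc. Conversely, any
open subset of a fiber is wandering, since its iterates lie in distinct fibers.
This proves the formula for $\mathcal W(f)$. It follows that each component of
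$\mathcal W(f)$ lies in one fiber, and so is wandering.

Along a loop of homology class $(a,b)$, the map $h$ has degree $b$. If the loop
lies in $\mathcal W(f)$, then $h$ is constant on it and $b=0$. Hence each
component of $\mathcal W(f)$ is inessential or annular.

Finally, $H$ is not locally constant at any point of $X=\partial\{H>0\}$, so
$X$ projects into $\Omega(f)$. The set $X$ is compact and separates $0$ from
$\infty$. By a classical fact of plane topology, every neighborhood of such a
set contains a loop with nonzero winding number about $0$. Such a loop is
homologically nontrivial in $\T^2$, so $\Omega(f)$ is essential.
\end{proof}

\end{document}
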